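\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Poly}{\operatorname{Poly}}

\title[Generally Convergent Algorithms over Local Fields]{On the Existence of Generally Convergent \\ Root-Finding Algorithms over Non-Archimedean Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a non-Archimedean local field and let $d \geq 2$. We construct a rational function of one variable and of the coefficients of a polynomial of degree $d$ whose iterates converge to a root from almost every starting point, for every separable polynomial with a root in $k$. Thus Smale's question on generally convergent algorithms, which McMullen answered negatively over $\CC$ in degrees at least~4, has a positive answer over $\QQ_p$ in every degree. As a corollary we obtain such algorithms for square systems of equations. We also show that the answer over $\CC_p$ is negative in every degree $d \geq 2$, and that one algorithm over a number field can succeed at any prescribed finite set of finite places, but never at almost all of them.
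\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial with coefficients in a complete valued field $k$. The iterates of the Newton map
\[
	N(z) = z - \frac{f(z)}{f'(z)}
\]
converge to a simple root of $f$ once they come close enough to it, but nothing obliges them to come close. Over the complex numbers, an open set of polynomials and starting points can be captured by an attracting cycle. Over $\QQ_p$ the failure is even easier to see. If $f \in \ZZ_p[z]$ is monic of degree $d$ and $p \nmid d-1$, then $|N(z)| \geq |z|$ whenever $|z| > 1$, so no starting point outside $\ZZ_p$ ever approaches a root. Can some other rational formula do better?

For $k = \CC$ this question was raised by Smale \cite{Smale} and settled by McMullen \cite{McMullen}: there is a rational iteration that finds a root for a dense open set of polynomials and starting points if and only if the degree is at most~3. Doyle and McMullen \cite{DM} showed that the quintic can be solved by a tower of such iterations. Shub and Smale \cite{SS} proved that every degree can be handled if one is allowed to use complex conjugation as well.

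In the non-Archimedean setting, the usual root-finding procedures examine valuations and residue classes, and branch accordingly, until Hensel's Lemma applies. To our knowledge, it has not been determined whether the branching can be avoided. We answer this question for all non-Archimedean local fields and for $\CC_p$, in all degrees.

The following conventions will be used throughout. Identify the monic polynomial $f(z) = z^d + a_1z^{d-1} + \cdots + a_d$ with the point $(a_1, \ldots, a_d)$ of $k^d$. Write $\Poly_d(k)$ for the set of such polynomials that are separable and have at least one root in $k$; it is open in $k^d$. A \textbf{purely iterative algorithm} for degree $d$ is a rational function $T \in k(a_1, \ldots, a_d, z)$. Substituting the coefficients of $f$ gives a rational map $T_f \in k(z)$, provided that the denominator does not vanish identically. We say that $T$ is \textbf{generally convergent} over $k$ if there is a dense open subset of $\Poly_d(k) \times \PP^1(k)$ consisting of pairs $(f,z)$ for which $T_f$ is defined and the orbit $\big(T_f^n(z)\big)$ converges to a root of $f$. For $k = \CC$ this is the notion studied in \cite{McMullen}.

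By a \textbf{local field} we mean a non-Archimedean one, of any characteristic. If its residue field has $q$ elements, we normalize the absolute value so that a uniformizer has size $1/q$. Then $\PP^1(k)$ has Hausdorff dimension~1, and a closed subset of smaller dimension is nowhere dense and has measure zero.

\begin{thm}[Main Theorem]
\label{Thm: Main}
Fix an integer $d \geq 2$.
\begin{enumerate}
	\item \label{Part: Local} Over any local field $k$ there is a generally convergent algorithm $T$ for degree $d$. It can be chosen so that the following hold for every $f \in \Poly_d(k)$: the map $T_f$ is defined; each root of $f$ in $k$ is a superattracting fixed point of $T_f$; and the points of $\PP^1(k)$ whose orbits do not converge to a root of $f$ form a closed set of Hausdorff dimension less than~$1$.

	\item \label{Part: Cp} There is no generally convergent algorithm for degree $d$ over $\CC_p$, for any prime $p$.

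	\item \label{Part: Global} Let $K$ be a number field. For any finite set $\Sigma$ of finite places of $K$, there is a single algorithm with coefficients in $K$ that has the properties in \eqref{Part: Local} over $K_v$ for all $v \in \Sigma$. However, any algorithm for degree $d$ with coefficients in $K$ fails to be generally convergent over $K_v$ for a set of places $v$ of positive lower density.
\end{enumerate}
\end{thm}

So the two $p$-adic analogues of the complex field lie on opposite sides of McMullen's theorem. Over $\QQ_p$ every degree can be handled, while over $\CC_p$ one cannot even solve the general quadratic.

The algorithm in the first conclusion is explicit. For $k = \QQ_p$, put
\[
	\wp(z) = z^p - z, \qquad \gamma(z) = \frac{\wp(z)}{p\big(1 + \wp(z)^2\big)}, \qquad S(z) = \frac{z+1}{1 + \wp(z)^2} + p\,\gamma\big(\gamma(z)\big).
\]
Let $m = 3$ if $p \neq 3$, and let $m = 4$ if $p = 3$. After a rescaling we may suppose that $f$ has coefficients in $\ZZ_p$. If $\Delta$ is its discriminant, the map to be iterated is the weighted average
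\[
	\frac{c\,N + (f/f')^m\, S}{c + (f/f')^m}, \qquad c = p\,(p\Delta)^{m^3 - m}.
\]
Very near a root, this map behaves like Newton's method. Far from the roots it behaves like $S$, an expanding map that sweeps through $\ZZ_p$. The difficulty lies in the transition, which is spread over a number of scales that grows without bound as $\Delta$ tends to zero. An attracting or indifferent cycle passing through this region would ruin general convergence. We exclude such cycles by showing that the map expands throughout the transition region. Expansion could only be lost at a radius where two competing terms have the same size, and $c$ is chosen so that these radii do not belong to the value group.

The use of a rational weight in place of a branching instruction is a $p$-adic counterpart to the use of complex conjugation by Shub and Smale. The function $\gamma$ is a variant of Kochen's operator \cite{Kochen}. The expanding dynamics of $(z^p - z)/p$ on $\ZZ_p$, which $\gamma$ imitates, was studied by Woodcock and Smart \cite{WS}.

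The second conclusion rests on a theorem of Rivera-Letelier about non-repelling periodic points; see Theorem~\ref{Thm: RL}. For the negative half of the third conclusion we confine an orbit to the residue classes of a periodic cycle. This device was used by Silverman and Voloch \cite{SV} and by Faber and Voloch \cite{FV} to find places at which a given Newton sequence diverges.

The first conclusion extends to systems of equations.

\begin{cor}
\label{Cor: Systems}
Let $k$ be a local field, and consider systems $F = (F_1, \ldots, F_n)$ of polynomials over $k$ in $n$ variables, of fixed positive degrees $d_1, \ldots, d_n$. There is a rational map $G_F$ of affine $n$-space, depending rationally on the coefficients of $F$, with the following property. If $F$ lies outside a fixed hypersurface and has a zero in $k^n$, then the $G_F$-orbit of $z$ converges to a zero of $F$ for all $z$ in a dense open subset of $k^n$ of full measure.
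\end{cor}

Section~\ref{Sec: Search} introduces the map $S$ over an arbitrary local field and records its mapping properties. The Main Theorem and its corollary are proved in Section~\ref{Sec: Proofs}. In Section~\ref{Sec: Questions} we pose two questions that our methods leave open, and we close with some remarks on fields whose residue field is infinite.


\section{Basic Geometry of the Search Map}
\label{Sec: Search}

Throughout this section $k$ is a local field with ring of integers $\OO$, uniformizer $\pi$ and residue field $\FF_q$. A \textbf{ball} is a set $\{z \in k : |z - z_0| \leq r\}$, where the radius $r$ is an integer power of $q$. Two balls that meet are nested. We call a function $\phi$ a \textbf{similarity of ratio $\lambda$} on a ball $B$ if $\lambda > 0$ and
\[
	|\phi(z) - \phi(w)| = \lambda\,|z - w| \quad \text{for all } z, w \in B.
\]

\begin{prop}
\label{Prop: Similarity}
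Let $\phi$ be a similarity of ratio $\lambda$ on a ball $B$ of radius $r$. Then $\phi$ maps $B$ bijectively onto a ball of radius $\lambda r$. If $\psi$ is Lipschitz on $B$ with a constant smaller than $\lambda$, then $\phi + \psi$ is also a similarity of ratio~$\lambda$.
\end{prop}

\begin{proof}
The image $\phi(B)$ lies in a ball $B'$ of radius $\lambda r$. For each $n$, the map $\phi$ induces an injection from the $q^n$ balls of radius $q^{-n}r$ in $B$ to the $q^n$ balls of radius $q^{-n}\lambda r$ in $B'$. This must be a bijection, so $\phi(B)$ is dense in $B'$. It is also compact. The second assertion follows from the ultrametric inequality.
\end{proof}

We call a pair of polynomials $\wp, \sigma \in \OO[z]$ \textbf{admissible} if
\begin{itemize}
	\item $\wp$ is monic, and every element of $\FF_q$ is a simple root of its reduction; and
	\item $\deg(\sigma) < \deg(\wp)$, and the reduction of $\sigma$ permutes $\FF_q$ in a single cycle of length $q$.
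\end{itemize}
For example, one may take $\wp = z^q - z$ and obtain $\sigma$ by Lagrange interpolation. Given an admissible pair, define
\begin{equation}
\label{Eq: S}
	\gamma = \frac{\wp}{\pi(1 + \wp^2)}, \qquad S = \frac{\sigma}{1 + \wp^2} + \pi \cdot (\gamma \circ \gamma).
\end{equation}
We refer to $S$ as the \textbf{search map}.

\begin{prop}
\label{Prop: Search}
The search map has the following properties.
\begin{enumerate}
	\item It sends $\PP^1(k)$ into $\OO$.
	\item For $z \in \OO$ we have $S(z) \equiv \sigma(z) \pmod \pi$. In particular, $|S(z) - z| = 1$.
	\item It is a similarity of ratio $q$ on each ball of radius $q^{-2}$ in $\OO$, and it is $q$-Lipschitz on $\OO$.
\end{enumerate}
\end{prop}

\begin{proof}
On $\OO$, the polynomial $\wp$ takes values in $\pi\OO$ and $\wp'$ takes unit values. So $\wp$ is an isometry on each ball of radius $1/q$ in $\OO$. The identity
\[
	\frac{x}{1+x^2} - \frac{y}{1+y^2} = \frac{(x-y)(1-xy)}{(1+x^2)(1+y^2)}
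\]
shows that $x \mapsto x/(1+x^2)$ is an isometry of $\pi \OO$. Hence $\gamma(\OO) \subset \OO$, and $\gamma$ is a similarity of ratio $q$ on each ball of radius $1/q$ in $\OO$. The congruence in (2) follows, and $|S(z) - z| = 1$ because the reduction of $\sigma$ has no fixed point in $\FF_q$.

If $|z| > 1$, then $|\wp(z)| = |z|^{\deg(\wp)} \geq q^2$. Thus $|\gamma(z)| = q/|\wp(z)| < 1$ and $|\sigma(z)| < |1 + \wp(z)^2|$, so that $S(z) \in \OO$. The same holds at $\infty$ by continuity. This gives (1).

On a ball of radius $q^{-2}$ in $\OO$, the function $\pi \cdot (\gamma \circ \gamma)$ is a similarity of ratio $q$, while $\sigma/(1+\wp^2)$ is $1$-Lipschitz. By Proposition~\ref{Prop: Similarity}, their sum is a similarity of ratio $q$. Finally, if $z, w \in \OO$ and $|z - w| \geq 1/q$, then $|S(z) - S(w)| \leq 1 \leq q|z-w|$.
\end{proof}


\section{Proofs of the Main Results}
\label{Sec: Proofs}

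We begin with polynomials that have integral coefficients. The next three propositions use this notation:

\begin{center}
\begin{tabular}{l l}
	$k, \OO, \pi, q$ & as in Section~\ref{Sec: Search}, with valuation normalized by $\ord(\pi) = 1$ \\
	$S$ & search map attached to an admissible pair $\wp, \sigma$ \\
	$m$ & integer at least $3$ and prime to $q$ \\
	$f$ & element of $\Poly_d(k)$ with coefficients in $\OO$ \\
	$\Delta$, $\delta$ & discriminant of $f$, and $\delta = |\pi\Delta| \leq 1/q$ \\
	$u$, $N$ & Newton step $u = f/f'$ and Newton map $N = z - u$ \\
	$c$ & the constant $\pi(\pi\Delta)^{m^3 - m}$
\end{tabular}
\end{center}

\noindent
Since $m^3 - m = (m-1)m(m+1) \geq 8m$, we have $|c| \leq \delta^{8m}/q$ and
\begin{equation}
\label{Eq: Congruence}
	\ord(c) \equiv 1 \quad \text{modulo each of } m-1,\ m,\ m+1.
\end{equation}
Define
\begin{equation}
\label{Eq: R}
	J = \frac{c}{c + u^m}, \qquad R = R_f = S + (N - S)J.
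\end{equation}
Clearing denominators gives
\begin{equation}
\label{Eq: R cleared}
	R - S = c \cdot \frac{(f')^{m-1}\big((z - S)f' - f\big)}{f^m + c\,(f')^m}.
\end{equation}
The last denominator has no zero in $k$, because $f$ is separable and $m \nmid \ord(c)$.

The letter $\alpha$ will denote a root of $f$ in $k$; necessarily $\alpha \in \OO$. Set
\[
	D_\alpha = \{z \in k : |z - \alpha| \leq \delta^2\}, \qquad B_\alpha = \{z \in k : |z - \alpha|^{m-1} < |c|\}, \qquad \Omega = \OO \smallsetminus \bigcup_\alpha D_\alpha.
\]
Note that $B_\alpha$ is a ball contained in $D_\alpha$.

\begin{prop}
\label{Prop: Hensel}
We have $|f(z)| \geq \delta^3$ for all $z \in \Omega$. On each ball $D_\alpha$, the Newton map is $\delta$-Lipschitz and satisfies $|N(z) - \alpha| \leq |z - \alpha|^2/\delta$. In particular, $u$ is an isometry on $D_\alpha$, and $|u(z)| = |z - \alpha|$ there.
\end{prop}

\begin{proof}
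The discriminant lies in the ideal of $\OO[z]$ generated by $f$ and $f'$. So if $z \in \OO$ and $|f(z)| < |\Delta|$, then $|f'(z)| \geq |\Delta| > \delta$. If in fact $|f(z)| < \delta^3$, then $|f(z)| < |f'(z)|^2$, and Hensel's Lemma produces a root at distance $|f(z)/f'(z)| < \delta^2$ from $z$. This proves the first assertion.

On $D_\alpha$ we have $|f| \leq \delta^2 < |\Delta|$, and hence $|f'| > \delta$. Writing $f = (z - \alpha)g$ with $g \in \OO[z]$, we find
\[
	N(z) - \alpha = (z - \alpha)^2 \, \frac{g'(z)}{f'(z)}.
\]
On $D_\alpha$, the first factor is bounded by $\delta^4$ and is $\delta^2$-Lipschitz, while the second is bounded by $\delta^{-1}$ and is $\delta^{-2}$-Lipschitz. The assertions about $N$ follow. Those about $u = z - N$ hold because $\delta < 1$ and $u(\alpha) = 0$.
\end{proof}

The next proposition is the heart of the construction. It says that $R$ contracts the balls $B_\alpha$ and expands everywhere else on $\OO$.

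\begin{prop}
\label{Prop: Dichotomy}
The map $R$ has the following properties.
\begin{enumerate}
	\item \label{R: Range} It sends $\PP^1(k)$ into $\OO$, and $R(z) \equiv \sigma(z) \pmod \pi$ for $z \in \Omega$.
	\item \label{R: Contract} Each root $\alpha$ is a superattracting fixed point, and $|R(z) - \alpha| \leq |z - \alpha|/q$ for $z \in B_\alpha$.
	\item \label{R: Expand} If $B \subset \OO$ is a ball of radius at most $q^{-2}$ that meets none of the balls $B_\alpha$, then $R$ is a similarity of ratio at least $q$ on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider first the set $\Omega$. The numerator and denominator of the fraction in \eqref{Eq: R cleared} are $\OO$-valued and $q$-Lipschitz on $\OO$, by Proposition~\ref{Prop: Search}. On $\Omega$ the denominator has absolute value $|f|^m \geq \delta^{3m}$, by Proposition~\ref{Prop: Hensel}. Therefore $R - S$ is bounded on $\Omega$ by $|c|\delta^{-3m} < 1$, and it is Lipschitz there with constant $q|c|\delta^{-6m} \leq 1$. This proves \eqref{R: Range} for points of $\Omega$. In view of Propositions~\ref{Prop: Similarity} and~\ref{Prop: Search}, it also proves \eqref{R: Expand} for balls contained in $\Omega$.

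If $|z| > 1$, then $|f(z)| = |z|^d$ and $|f'(z)| \leq |z|^{d-1}$, and \eqref{Eq: R cleared} gives $|R(z) - S(z)| \leq |c|\,|z|^{1-m} < 1$. So $R(z) \in \OO$, and likewise $R(\infty) \in \OO$ by continuity.

For the remainder of the proof we work on a ball $D_\alpha$. Put $E = N - S$, so that
\begin{equation}
\label{Eq: Two forms}
	R = S + EJ = N - E(1 - J).
\end{equation}
On $D_\alpha$ we have $N(z) \equiv z \pmod \pi$. Propositions~\ref{Prop: Search} and~\ref{Prop: Hensel} therefore show that $|E| = 1$ and that $E$ is $q$-Lipschitz. Writing $\rho = |z - \alpha| = |u(z)|$, we see from \eqref{Eq: Congruence} that $\rho^m \neq |c|$, so that
\[
	|c + u(z)^m| = \max\{|c|, \rho^m\}.
\]
In particular $|J| \leq 1$, which finishes the proof of \eqref{R: Range}.

If $z \in B_\alpha$, then $|1 - J(z)| = \rho^m/|c|$, and the second form in \eqref{Eq: Two forms} gives
\[
	|R(z) - \alpha| \leq \max\left\{ \frac{\rho^2}{\delta}, \ \frac{\rho^m}{|c|} \right\}.
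\]
The right side is $O(\rho^2)$ as $\rho \to 0$. It is at most $\rho/q$, because $\rho/\delta \leq \delta \leq 1/q$ and $\rho^{m-1}/|c|$ is either zero or a power of $q$ smaller than~$1$. This proves \eqref{R: Contract}.

It remains to prove \eqref{R: Expand} for a ball $B$ that meets $D_\alpha$. Since $\alpha \notin B$, we have $B \subset D_\alpha$, the distance $\rho$ is constant on $B$, and $|z - w| < \rho$ for all $z, w \in B$. Thus $u(w)/u(z) \equiv 1 \pmod \pi$. As $m$ is a unit, it follows that
\[
	|u(z)^m - u(w)^m| = |u(z) - u(w)| \cdot \Big| \sum_{i=0}^{m-1} u(z)^i u(w)^{m-1-i} \Big| = \rho^{m-1}|z - w|.
\]
Hence $J$ and $1 - J$ are similarities on $B$ of ratio
\[
	\lambda = \frac{|c|\,\rho^{m-1}}{\max\{|c|, \rho^m\}^2}.
\]
Let $H = J$ if $\rho^m > |c|$, and let $H = 1 - J$ if $\rho^m < |c|$. In both cases $|H| = \lambda\rho$ on $B$. In the identity
\[
	E(z)H(z) - E(w)H(w) = E(z)\big(H(z) - H(w)\big) + \big(E(z) - E(w)\big)H(w),
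\]
the first term on the right has absolute value $\lambda|z-w|$, and the second has absolute value at most $q\rho\lambda|z-w|$. Since $q\rho \leq q\delta^2 < 1$, we conclude that $EH$ is a similarity of ratio $\lambda$ on $B$.

Suppose that $\rho^m > |c|$. Then $R = S + EH$ is the sum of two similarities, of ratios $q$ and $\lambda = |c|\rho^{-m-1}$. If these were equal, we would have $\ord(c) \equiv -1 \pmod{m+1}$. This contradicts \eqref{Eq: Congruence}, as $m + 1 \geq 4$. So $R$ is a similarity of ratio $\max\{q, \lambda\}$.

Suppose instead that $\rho^m < |c|$. Then $R = N - EH$ and $\lambda = \rho^{m-1}/|c|$. We have $\lambda \geq 1$ because $B$ does not meet $B_\alpha$. If $\lambda = 1$, then $\ord(c) \equiv 0 \pmod{m-1}$, which again contradicts \eqref{Eq: Congruence}, as $m - 1 \geq 2$. Hence $\lambda \geq q$. Since $N$ is $\delta$-Lipschitz, $R$ is a similarity of ratio $\lambda$.
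\end{proof}

Let $W$ be the set of points of $\PP^1(k)$ whose $R$-orbits converge to a root of $f$. By Proposition~\ref{Prop: Dichotomy}\eqref{R: Contract}, a point lies in $W$ exactly when its orbit enters one of the balls $B_\alpha$. Thus $W$ is open, and $R^{-1}(W) = W$.

\begin{prop}
\label{Prop: Dimension}
The complement of $W$ in $\PP^1(k)$ has Hausdorff dimension less than~$1$.
\end{prop}

\begin{proof}
We first show that every ball in $\OO$ of radius $1/q$ meets $W$. Suppose that $C$ is such a ball and is disjoint from $W$. Then $C$ contains no root of $f$, so $C \subset \Omega$. Choose a ball $B \subset C$ of radius $q^{-2}$. By Propositions~\ref{Prop: Similarity} and~\ref{Prop: Dichotomy}, the image $R(B)$ is a ball of radius at least $1/q$ that lies in the residue class containing $\sigma(C)$. It is therefore equal to this class, which must also be disjoint from $W$. Since $\sigma$ permutes the residue classes cyclically, repeating the argument shows that all of $\OO$ is disjoint from $W$. This is absurd, because $f$ has a root in $\OO$.

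As $W$ is open, we may now choose $j \geq 1$ such that every ball in $\OO$ of radius at least $1/q$ contains a ball of radius $q^{-j}$ lying in $W$. Increase $j$ if necessary so that each $B_\alpha$ has radius at least $q^{-j}$. We claim that every ball $B \subset \OO$, say of radius $r$, contains a ball of radius $q^{-j}r$ lying in $W$.

To see this, apply $R$ repeatedly to $B$ for as long as the current ball has radius at most $q^{-2}$ and meets none of the $B_\alpha$. By Proposition~\ref{Prop: Dichotomy}, each step produces a ball in $\OO$ whose radius is larger by a factor of at least~$q$. So the process stops at some ball $B' = R^n(B)$ of radius $r' \leq 1$, and $R^n \colon B \to B'$ is a bijective similarity. Either $r' \geq 1/q$, or $B'$ contains some $B_\alpha$, or $B'$ is contained in some $B_\alpha$. In each case $B'$ contains a ball of radius $q^{-j}r'$ lying in $W$. Its preimage in $B$ is the ball we want.

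By induction, the claim shows that $\OO \smallsetminus W$ is covered by at most $(q^j - 1)^n$ balls of radius $q^{-jn}$ for every $n \geq 0$. Its Hausdorff dimension is therefore at most
\[
	\frac{\log(q^j - 1)}{\log q^j} < 1.
\]
Finally, $R$ maps $\PP^1(k) \smallsetminus W$ into $\OO \smallsetminus W$. The derivative of $R$ is not identically zero, since $R$ is a similarity on small balls in $D_\alpha \smallsetminus B_\alpha$. So $R$ is locally bi-Lipschitz on $\PP^1(k)$ away from finitely many points, and the same bound holds for the dimension of $\PP^1(k) \smallsetminus W$.
\end{proof}

We turn to the tools for the negative results, and now allow $k$ to be any field that is complete for a nontrivial non-Archimedean absolute value. Write a purely iterative algorithm in lowest terms as $T = P/Q$, with $P, Q \in k[a_1, \ldots, a_d, z]$, and let $e$ be its degree as a rational function of $z$. There is a nonzero polynomial $\Phi \in k[a_1, \ldots, a_d]$ such that whenever $\Phi(f) \neq 0$, the polynomial $f$ is separable, the specializations $P_f$ and $Q_f$ have no common zero, and $T_f$ is defined and has degree $e$. We will call such polynomials $f$ \textbf{regular}. The following observation is familiar from the complex theory \cite{McMullen}.

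\begin{prop}
\label{Prop: Fixed}
Suppose $T$ is generally convergent over $k$. Then every root of a regular polynomial $f$ is a fixed point of $T_f$. In particular, $e \geq 1$.
\end{prop}

\begin{proof}
The limit of a convergent orbit is a fixed point. So $f$ and $P_f - zQ_f$ have a common root for all $f$ in a nonempty open subset of $k^d$, and their resultant vanishes identically as a polynomial in $a_1, \ldots, a_d$. The generic monic polynomial of degree $d$ is irreducible, so it divides $P - zQ$ in $k[a_1, \ldots, a_d, z]$. This gives the first assertion. The second holds because a constant map cannot have $d \geq 2$ fixed points.
\end{proof}

Recall that a periodic point is non-repelling if its multiplier has absolute value at most~$1$. A complex rational map of degree at least~2 has only finitely many such points. The situation over $\CC_p$ is quite different.

\begin{thm}[Rivera-Letelier \cite{RL}]
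\label{Thm: RL}
A rational function in $\CC_p(z)$ of degree at least~$2$ that has at least two non-repelling periodic points in $\PP^1(\CC_p)$ has infinitely many.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
Let $k$ be a local field, and choose $\pi, \wp, \sigma$ and $m$ as above. For an arbitrary $f = z^d + a_1z^{d-1} + \cdots + a_d$ in $\Poly_d(k)$, put
\[
	L = 1 + \sum_{i=1}^d \pi^{-i}a_i^{d+1}.
\]
The nonzero terms of this sum have valuations that are distinct modulo $d+1$. So there is no cancellation, and $|L| \geq \max\{1, |a_1|, \ldots, |a_d|\}$. Consequently $g(z) = L^{-d}f(Lz)$ is an element of $\Poly_d(k)$ with coefficients in $\OO$. Define
\begin{equation}
\label{Eq: T}
	T_f(z) = L \cdot R_g(z/L).
\end{equation}
This is a single rational function of $a_1, \ldots, a_d$ and $z$. It is conjugate to $R_g$ by a scaling that matches the roots of $f$ with those of $g$. So the assertions about an individual $f$ in Part~\eqref{Part: Local} follow from Propositions~\ref{Prop: Dichotomy} and~\ref{Prop: Dimension}.

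It follows also that the pairs $(f,z) \in \Poly_d(k) \times k$ whose orbits converge to a root are dense in $\Poly_d(k) \times \PP^1(k)$. We must check that they form an open set. As $L$ and $g$ depend continuously on $f$, it suffices to do this for $R_g$. By \eqref{Eq: R cleared}, the value $R_g(z)$ is jointly continuous in $g$ and $z \in k$. Suppose $R_g^n(z) \in B_\alpha$ for a root $\alpha$ of $g$. If $(h,w)$ is close enough to $(g,z)$, then $R_h^n(w) \in B_\alpha$, the discriminants of $g$ and $h$ have the same absolute value, and $h$ has a root in $B_\alpha$ by Hensel's Lemma. The ball attached to that root of $h$ is $B_\alpha$ itself, so the $R_h$-orbit of $w$ converges to it. This proves Part~\eqref{Part: Local}.

\medskip

For Part~\eqref{Part: Cp}, suppose that $T$ is generally convergent over $\CC_p$. Regard the roots $\alpha_1, \ldots, \alpha_d$ of $f$ as independent variables. By Proposition~\ref{Prop: Fixed} they are fixed points of $T_f$, with multipliers
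\[
	\mu_i = T_f'(\alpha_i) \in \CC_p(\alpha_1, \ldots, \alpha_d).
\]
These rational functions are obtained from one another by permuting the variables, so they have a common Gauss norm $\ell \geq 0$. (The Gauss norm of a polynomial is the largest absolute value of a coefficient, and it extends multiplicatively to quotients.)

Scale $\Phi$, the discriminant, and the nonzero numerators and denominators of the $\mu_i$ so that each has Gauss norm~$1$ as a polynomial in $\alpha_1, \ldots, \alpha_d$. Since the residue field is infinite, there is a point of $\overline{\FF}_p^{\,d}$ at which none of their reductions vanishes. Let $U$ be the set of monic polynomials whose roots, in some order, reduce to this point. It is nonempty, and it is open by Hensel's Lemma. Every $f \in U$ is regular, and all of its roots have multipliers of absolute value $\ell$.

Assume first that $\ell \geq 1$, and let $f \in U$. Near a root $\alpha$ we have $|T_f(z) - \alpha| = \ell\,|z - \alpha|$, so an orbit can converge to $\alpha$ only by landing on it. As $T_f$ is nonconstant, only countably many starting points converge to a root. But a dense open subset of $U \times \PP^1(\CC_p)$ has an uncountable fiber over some $f$, so we have a contradiction.

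Now assume that $\ell < 1$, and fix $f \in U$. Then $T_f$ has at least two attracting fixed points. This forces $e \geq 2$, since two distinct fixed points of a M\"obius transformation have reciprocal multipliers. By Theorem~\ref{Thm: RL}, the map $T_f$ has a non-repelling periodic point $\beta$ that is not a root of $f$; let $n$ be its period. A sufficiently small closed disk $D$ about $\beta$ in the chordal metric contains no root of $f$ and satisfies $T_f^n(D) \subset D$. As $h$ tends to the regular polynomial $f$, the map $T_h^n$ tends to $T_f^n$ uniformly in this metric. The metric is an ultrametric, so for all $h$ close to $f$ we have $T_h^n(D) \subset D$. Such an $h$ also has no root in $D$. Since $D$ is both open and closed, we have found a nonempty open set of pairs $(h,z)$ whose orbits do not converge to a root. This contradiction proves Part~\eqref{Part: Cp}.

\medskip

For Part~\eqref{Part: Global}, let $q_v$ be the size of the residue field at $v$, and let $s = 2 + \max_{v \in \Sigma} q_v$. By weak approximation we may choose $\pi \in K$ and $\wp, \sigma \in K[z]$, with $\wp$ monic of degree $s$ and $\deg(\sigma) < s$, such that for every $v \in \Sigma$:
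\begin{itemize}
	\item $\pi$ is a uniformizer at $v$, and $\wp$ and $\sigma$ are $v$-integral;
	\item $\wp$ reduces to $z^{q_v} - z$ times a monic irreducible polynomial of degree $s - q_v \geq 2$; and
	\item $\sigma$ reduces to a polynomial that permutes the residue field in a single cycle.
\end{itemize}
Choose $m \geq 3$ prime to every $q_v$ with $v \in \Sigma$. The pair $\wp, \sigma$ is admissible over each of these $K_v$, and the function \eqref{Eq: T} has coefficients in $K$. So it has the required properties at all places of $\Sigma$ at once.

Finally, let $T$ be any algorithm for degree $d$ over $K$. We may assume that it is generally convergent at some finite place, and then $e \geq 1$ by Proposition~\ref{Prop: Fixed}. Fix a regular polynomial $f$ that splits over $K$. Discard the finitely many places at which $f$ is not integral or $T_f$ has bad reduction. For any remaining place $v$, all $h$ in some $v$-adic neighborhood of $f$ lie in $\Poly_d(K_v)$, are congruent to $f$, and give maps $T_h$ with the same good reduction as $T_f$.

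If $e = 1$, then these maps $T_h$ are isometries of $\PP^1(K_v)$. An orbit of an isometry converges only if it is constant, so $T$ is not generally convergent at any of the remaining places.

If $e \geq 2$, then $T_f$ has infinitely many periodic points in $\PP^1(\overline{K})$. Choose one, say $\beta$ of period $n$, that is not a root of $f$. Let $v$ be a remaining place that splits completely in the Galois closure of $K(\beta)$, and at which $\beta$ is not congruent to a root of $f$. The Chebotarev density theorem shows that these places have positive density. If $h$ is as above and $z \in \PP^1(K_v)$ is congruent to $\beta$, then $T_h^{ni}(z)$ is congruent to $\beta$ for all $i \geq 0$. So the orbit of $z$ does not converge to a root of $h$. These pairs $(h,z)$ form a nonempty open set, and the proof is finished.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: Systems}]
Put $d = d_1 \cdots d_n$. If $d = 1$, the system is linear and Cramer's rule applies, so assume $d \geq 2$. By the theorems of Bertini and B\'ezout, the generic system has $d$ distinct simple zeros. The family of systems is preserved by linear changes of coordinates, so these zeros have distinct first coordinates. Over the field of rational functions in the coefficients of $F$, the ideal of the generic system is therefore generated by
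\[
	f(z_1), \quad z_2 - \psi_2(z_1), \quad \ldots, \quad z_n - \psi_n(z_1),
\]
where $f$ is monic and separable of degree $d$ and the $\psi_i$ are polynomials. This description remains valid for all $F$ outside a hypersurface. If such an $F$ has a zero in $k^n$, then $f \in \Poly_d(k)$. With $T$ as in \eqref{Eq: T}, set
\[
	G_F(z_1, \ldots, z_n) = \big(T_f(z_1), \psi_2(z_1), \ldots, \psi_n(z_1)\big).
\]
This map is defined on all of $k^n$, because $T_f$ has no pole in $k$. If the $T_f$-orbit of $z_1$ converges to a root $\alpha$ of $f$, then the $G_F$-orbit of $z$ converges to the zero $(\alpha, \psi_2(\alpha), \ldots, \psi_n(\alpha))$ of $F$. By Theorem~\ref{Thm: Main}\eqref{Part: Local}, this happens for all $z_1$ outside a closed, nowhere dense set of measure zero.
\end{proof}


\section{Two Further Questions}
\label{Sec: Questions}

\subsection{Exceptional Starting Points}
The algorithm \eqref{Eq: T} locates a root by spreading each small ball until it meets one of the balls $B_\alpha$. These are very small when the discriminant is small. We therefore make no claim of efficiency, and the dimension bound in Proposition~\ref{Prop: Dimension} depends on $f$. Nor does the argument exclude orbits that avoid the balls $B_\alpha$ forever. Over $\CC$, the connectedness of the sphere forces exceptional starting points to exist as soon as two roots are attracting. There is no such topological obstruction over a local field.

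\begin{question}
Given $p$ and $d$, is there a purely iterative algorithm that converges to a root for every $f \in \Poly_d(\QQ_p)$ and every starting point in $\PP^1(\QQ_p)$?
\end{question}

\subsection{Infinite Sets of Places}
Theorem~\ref{Thm: Main}\eqref{Part: Global} shows that the set of finite places at which an algorithm is generally convergent can contain any finite set, but cannot have density one. Our construction says nothing about the range in between, since the degree of $\wp$ must be at least the size of each residue field involved.

\begin{question}
Is there a purely iterative algorithm over $\QQ$, for some degree $d \geq 2$, that is generally convergent over $\QQ_p$ for infinitely many primes $p$?
\end{question}


\section{Remarks on the Case of an Infinite Residue Field}

The construction uses two features of a local field. The valuation is discrete, which gives \eqref{Eq: Congruence} its force, and the residue field is finite, which makes the search map possible. Discreteness alone is not enough. If $\kappa$ is an uncountable field, such as $\mathbb{R}$ or $\CC$, then there is no generally convergent algorithm over $k = \kappa((t))$ for any degree $d \geq 2$.

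Indeed, the coefficients of a given algorithm $T$ lie in $k_0 = \kappa_0((t))$ for some countable subfield $\kappa_0$ of $\kappa$. Choose $\bar\alpha_1, \ldots, \bar\alpha_d, \bar w \in \kappa$ algebraically independent over $\kappa_0$. Let $\alpha_1, \ldots, \alpha_d, w \in \kappa[[t]]$ be arbitrary lifts, and let $a_1, \ldots, a_d$ be the coefficients of $f = \prod (z - \alpha_i)$. The reductions $\bar a_1, \ldots, \bar a_d, \bar w$ are algebraically independent over $\kappa_0$. So the valuation on $k_0(a_1, \ldots, a_d, w)$ is the Gauss valuation, and its residue field is
\[
	\kappa_0(\bar a_1, \ldots, \bar a_d, \bar w).
\]
Every element of this residue field is symmetric in $\bar\alpha_1, \ldots, \bar\alpha_d$, so it contains none of the $\bar\alpha_i$. The $T_f$-orbit of $w$ is defined over $k_0(a_1, \ldots, a_d, w)$, and hence it never enters the residue class of a root. By Hensel's Lemma, the pairs $(f,w)$ obtained in this way form a nonempty open set, so $T$ is not generally convergent.

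This argument does not apply when the residue field is countably infinite. It would be interesting to know what happens over $\QQ((t))$, or over the completion of the maximal unramified extension of $\QQ_p$.


\end{document}
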